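\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Cadd}{C_{\rm add}}
\newcommand{\Cfr}{C_{\rm frieze}}

\begin{document}

\title[An elementary proof of Ringel's conjecture]
{Tropical friezes and cluster-additive functions via descent: an elementary proof of Ringel's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, de St.\ Germain and Lu proved, using Fock-Goncharov duality, that for any Cartan matrix of finite type all tropical friezes and cluster-additive functions are periodic, and that every cluster-additive function is a sum of cluster-hammock functions. We give a short proof, uniform in the type, directly from the defining recurrences. Cluster-hammock functions are written down using Chebyshev polynomials, and a descent on a piecewise quadratic function yields decomposition and periodicity together.
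\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The mesh relations of a translation quiver single out its additive functions, among them the hammock functions of representation theory. C.~M.~Ringel \cite{Ringel} and L.~Guo \cite{Guo} studied two piecewise-linear versions of these relations, both suggested by cluster categories. We use the formulation of P.~Cao, A.~de St.~Germain and J.-H.~Lu \cite{CSL}, which involves only a Cartan matrix. Put $[1,r]=\{1,\dots,r\}$ and $[a]_+=\max(a,0)$.

\begin{definition}\label{d:main}
Let $A=(a_{i,j})$ be an $r\times r$ Cartan matrix of finite type. For $g\colon[1,r]\times\ZZ\to\ZZ$, set
\[
(Sg)(i,m)=\sum_{j>i}(-a_{j,i})\,g(j,m)+\sum_{j<i}(-a_{j,i})\,g(j,m+1).
\]

1) We call $g$ \emph{cluster-additive}, and write $g\in\Cadd(A)$, if for all $(i,m)$
\[
g(i,m)+g(i,m+1)=(S[g]_+)(i,m).
\]

2) We call $g$ a \emph{tropical frieze}, and write $g\in\Cfr(A)$, if for all $(i,m)$
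\[
g(i,m)+g(i,m+1)=[(Sg)(i,m)]_+ .
\]

3) The \emph{cluster-hammock function} $h_{(i,m)}\in\Cadd(A)$ is given by $h_{(i,m)}(j,m)=-\delta_{i,j}$ for $j\in[1,r]$.
\end{definition}

Part 3) makes sense because the recursion in 1) extends arbitrary values on $[1,r]\times\{m\}$ uniquely in both directions.

For simply-laced $A$, Ringel conjectured in \cite[\S6]{Ringel} that every cluster-additive function is a sum of cluster-hammock functions, and hence periodic. He settled type $A_n$. Guo \cite[\S6]{Guo} settled all simply-laced types by realizing the initial values through a rigid object of the cluster category. Guo also described the tropical friezes on that category, a result recently reproved by homological methods by T.~Holm and P.~J{\o}rgensen \cite{HJ}. The extension of Ringel's conjecture to all finite types, together with the periodicity of tropical friezes, is \cite[Theorem D]{CSL}. The proof given there draws on the sign-coherence and positivity theorems of \cite{GHKK}, the completeness of the $g$-vector fan, properties of denominator vectors, and the periodicity of generic frieze patterns.

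In this paper we prove that theorem with no cluster algebras, quiver representations or cluster fans, and with no induction on the rank. Apart from textbook facts on root systems, we quote only two statements about Coxeter elements, recorded in \S\ref{ss:Lie}. The second of them serves only to match our formula for the period with that of \cite{CSL}. The results of \cite{CSL} on Fock-Goncharov duality are neither used nor reproved.

The nearest precursor of our argument is the proof by S.~Fomin and A.~Zelevinsky of the existence of cluster expansions \cite[Theorem 3.11]{FZ}. Remark \ref{r:compare} compares the two.

\section{Main results}

\subsection{Ringel's conjecture in finite type}
Let $\alpha_i$, $\alpha_i^\vee$, $\omega_i$ and $s_i$ be the simple roots, simple coroots, fundamental weights and simple reflections of $A$, with $a_{i,j}=(\alpha_i^\vee,\alpha_j)$. Let $w_0$ be the longest element of the Weyl group, define $i^*$ by $w_0\omega_i=-\omega_{i^*}$, and put $c=s_1\cdots s_r$. Following \cite[Proposition 1.3]{YZ}, let $h(i;c)$ be the least positive integer with $c^{h(i;c)}\omega_i=-\omega_{i^*}$. Set
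\[
\fF_A(i,m)=(i^*,\;m+1+h(i^*;c)),\qquad
\calD_A=\{(i,m): 0\le m\le h(i;c)\}.
\]
Then $\fF_A$ is a bijection of $[1,r]\times\ZZ$ with fundamental domain $\calD_A$. The following statement contains \cite[Theorem D]{CSL} and the explicit form of the decomposition given in \cite[\S7]{CSL}.

\begin{theoremA}
Let $A$ be any Cartan matrix of finite type.

1) Periodicity: the functions in $\Cadd(A)$, $\Cfr(A)$, $\Cadd(A^T)$ and $\Cfr(A^T)$ are all $\fF_A$-invariant.

2) Decomposition: each $g\in\Cadd(A)$ is a finite sum of cluster-hammock functions, namely
\[
g=\sum_{(i,m)\in\calD_A}[-g(i,m)]_+\,h_{(i,m)}.
\]
\end{theoremA}

In \S\ref{s:vector} we rewrite Definition \ref{d:main} as two recurrences for vectors. In \S\ref{s:hammock} we compute the cluster-hammock functions and show that compatible ones can be added. The main step is Theorem \ref{t:descent}, which says that every solution of the first recurrence is such a sum. Tropical friezes are then handled by one telescoping identity.

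\subsection{Notation}
The relations in Definition \ref{d:main} decouple along the connected components of the Dynkin diagram. Moreover, $i^*$ and $h(i;c)$ are computed within the component of $i$, and $h_{(i,m)}$ vanishes outside it. So \emph{we assume from now on that the diagram is connected}. It is then a tree, and its Coxeter number $\hh$ satisfies $\hh>r$.

Vectors are columns, and $e_1,\dots,e_r$ is the standard basis of $\ZZ^r$. Inequalities and $[\,\cdot\,]_+$ are taken entrywise. Put
\[
N=2I-A^T\ge0,
\]
and let $P$ be the permutation matrix with $Pe_i=e_{i^*}$. Fix positive integers $d_i$ such that $N$ is self-adjoint for $\langle x,y\rangle=\sum_i d_ix_iy_i$, and write $|x|^2=\langle x,x\rangle$.

\section{Vector recurrences and Chebyshev polynomials}\label{s:vector}

\subsection{Lie theory preliminaries}\label{ss:Lie}
We use the following two facts.

\smallskip
(L1) (\cite[Ch.~V, \S6, Exercise 2]{Bourbaki}; see also \cite[Lemma 2.3]{YZ}.) Split $[1,r]$ into two classes, neither containing two adjacent vertices, and let $\sigma,\sigma'$ be the products of the simple reflections in each class. Both alternating products $\sigma\sigma'\sigma\cdots$ and $\sigma'\sigma\sigma'\cdots$ with $\hh$ factors are reduced expressions for $w_0$.

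\smallskip
(L2) (\cite[Propositions 1.6 and 1.7]{YZ}.) One has $h(i;c)+h(i^*;c)=\hh$. If $i<j$ are adjacent, then $h(i;c)-h(j;c)$ equals $1$ when $j^*<i^*$ and $0$ when $i^*<j^*$.

\subsection{A change of coordinates}
We identify a sequence $x=(x_t)_{t\in\ZZ}$ in $\ZZ^r$ with the function on $[1,r]\times\ZZ$ whose value $x(i,t)$ is the $i^{\rm th}$ entry of $x_t$. Consider the recurrences
\begin{align}
k_{t-1}+k_{t+1}&=N[k_t]_+, \label{eq:C}\\
f_{t-1}+f_{t+1}&=[Nf_t]_+. \label{eq:F}
\end{align}
For each of them, arbitrary values at two consecutive times extend to a unique solution.

As the diagram is a tree, we can choose $\xi\colon[1,r]\to\ZZ$ with $\xi(j)=\xi(i)+1$ whenever $i<j$ are adjacent. Define maps from $[1,r]\times\ZZ$ to itself by
\[
\iota(i,m)=(i,\;2m+\xi(i)),\qquad F(i,t)=(i^*,\;t+\hh+2),
\]
and let $\Gamma$ be the image of $\iota$. A sequence $x$ is $F$-invariant exactly when $x_{t+\hh+2}=Px_t$ for all $t$.

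\begin{lemma}\label{l:dictionary}
1) The map $x\mapsto x\circ\iota$ sends solutions of \eqref{eq:C} to $\Cadd(A)$ and solutions of \eqref{eq:F} to $\Cfr(A)$. Every element of these two sets comes from a solution that vanishes off $\Gamma$.

2) One has $\iota\circ\fF_A=F\circ\iota$ and $\fF_{A^T}=\fF_A$.
\end{lemma}

\begin{proof}
1) Let $t=2m+\xi(i)+1$. Then $(i,t-1)=\iota(i,m)$ and $(i,t+1)=\iota(i,m+1)$. For a neighbour $j$ of $i$, the point $(j,t)$ is $\iota(j,m)$ if $j>i$ and $\iota(j,m+1)$ if $j<i$. So the $i^{\rm th}$ rows of \eqref{eq:C} and \eqref{eq:F} are the relations of Definition \ref{d:main}. For $t$ of the other parity, these rows involve only points off $\Gamma$, and are satisfied by the value $0$.

2) Put $\ell(i)=2h(i;c)+\xi(i)-\xi(i^*)$. By (L2), $\ell$ takes equal values at adjacent vertices and $\ell(i)+\ell(i^*)=2\hh$. Hence $\ell$ is the constant $\hh$, and $\ell(i^*)=\hh$ is the first assertion. The second follows, since $A$ and $A^T$ share $\xi$, $\hh$ and $i\mapsto i^*$.
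\end{proof}

\subsection{Chebyshev polynomials of $N$}
Define matrices $U_t$, each a polynomial in $N$, by
\[
U_{-2}=-I,\qquad U_{-1}=0,\qquad U_{t+1}=NU_t-U_{t-1}.
\]
Thus $U_0=I$ and $U_1=N$. Facts of the following kind are well known (see for instance \cite{ES} for the simply-laced case), and we include a proof.

\begin{lemma}\label{l:Chebyshev}
One has $U_t\ge0$ for $-1\le t\le\hh-1$, and $U_{\hh-2}=P$, $\;U_{\hh-1}=0$, $\;U_{\hh}=-P$.
\end{lemma}

\begin{proof}
Identify $e_j$ with $\alpha_j^\vee$, so that $s_j$ replaces the $j^{\rm th}$ entry of a vector $x$ by that of $Nx-x$. Fix $i$. Let $J_t=\{j:\xi(j)\equiv\xi(i)+t \bmod 2\}$, let $\sigma_t=\prod_{j\in J_t}s_j$, and let $u_t=U_te_i$. Then $u_t$ is supported on $J_t$, and $\sigma_t(u_{t-2}+u_{t-1})=u_{t-1}+u_t$. Therefore
\[
u_{t-1}+u_t=\sigma_t\cdots\sigma_1\,\alpha_i^\vee\qquad(t\ge0),
\]
and the two vectors on the left have disjoint supports.

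For $t\le\hh-1$ the expression $\sigma_t\cdots\sigma_1s_i$ is reduced by (L1). So the right side is a positive coroot, and $u_t\ge0$. For $t=\hh$ the right side is $w_0\alpha_i^\vee=-e_{i^*}$, so $u_{\hh-1}\le0$. Hence $u_{\hh-1}=0$, $u_\hh=-e_{i^*}$, and $u_{\hh-2}=Nu_{\hh-1}-u_\hh=e_{i^*}$.
\end{proof}

We record three consequences. First, $P$ is a polynomial in $N$. Second, the eigenvalues of $N$ are among the zeros $2\cos(j\pi/\hh)$ of the Chebyshev polynomial defining $U_{\hh-1}$, so
\begin{equation}\label{eq:norm}
\langle x,Ny\rangle\le2\,|x|\,|y|.
\end{equation}
Third, every sequence $x$ satisfies
\begin{equation}\label{eq:telescope}
x_t+Px_{t+\hh}=\sum_{s=1}^{\hh-1}U_{s-1}\bigl(x_{t+s-1}+x_{t+s+1}-Nx_{t+s}\bigr).
\end{equation}
Indeed, the $s^{\rm th}$ summand is $v_s-v_{s-1}$, where $v_s=U_{s-1}x_{t+s+1}-U_sx_{t+s}$, and one has $v_0=-x_t$ and $v_{\hh-1}=Px_{t+\hh}$.

\section{Cluster-hammock functions}\label{s:hammock}

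\subsection{An explicit formula}
Define matrices $H_t$, for $t\in\ZZ$, by
\[
H_t=U_{t-2}\quad(0\le t\le\hh+1),\qquad H_{t+\hh+2}=PH_t .
\]
Each $H_t$ is a polynomial in $N$, and $H_0=-I$, $H_{\pm1}=0$. For $p=(i,s)$, define a sequence $\eta_p$ by
\[
(\eta_p)_t=H_{t-s}\,e_i .
\]

\begin{lemma}\label{l:hammock}
One has $H_{-t}=H_t$ for all $t$. For any $p=(i,s)$ and $q=(j,t)$, the following hold.

1) The sequence $\eta_p$ solves \eqref{eq:C}, and $\eta_p\circ F=\eta_p=\eta_{F(p)}$.

2) One has $\eta_p(q)=-1$ if $q$ is in the $F$-orbit of $p$, and $\eta_p(q)\ge0$ otherwise.

3) One has $d_j\,\eta_p(q)=d_i\,\eta_q(p)$.

4) If $p=\iota(i,m)$, then $\eta_p\circ\iota=h_{(i,m)}$.
\end{lemma}

\begin{proof}
We claim that $H_{t-1}+H_{t+1}=N[H_t]_+$ for all $t$. For $t=0$ both sides vanish. For $1\le t\le\hh+1$ this is the recursion for the $U_t$, because $H_t\ge0$ and $H_{\hh+2}=-P=U_\hh$. Multiplying by $P$ gives the other values of $t$. The sequence $(H_{-t})$ obeys the same recursion and agrees with $(H_t)$ at $t=0,1$, so $H_{-t}=H_t$.

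Part 1) follows from the claim and from $H_{t+\hh+2}=PH_t=H_tP$. Part 2) holds because $H_{n(\hh+2)}=-P^n$, while all other $H_t$ are non-negative. Part 3) holds because $H_{t-s}=H_{s-t}$ is self-adjoint.

For 4), the function $\eta_p\circ\iota$ is cluster-additive by Lemma \ref{l:dictionary}. Its value at $(j,m)$ is the $(j,i)$ entry of $H_n$, where $n=|\xi(j)-\xi(i)|$. This is $-1$ if $j=i$. If $j$ is at distance $d\ge1$ from $i$ in the diagram, then $n\le d<\hh$. So $H_n=U_{n-2}$ is a polynomial in $N$ of degree less than $d$, and its $(j,i)$ entry is $0$.
\end{proof}

\subsection{Compatible sums}
\begin{definition}
A \emph{compatible sum} is a sequence $k=\eta_{p_1}+\cdots+\eta_{p_n}$ such that $\eta_{p_a}(p_b)\le0$ for all $a,b$. We allow repetitions, and we allow $n=0$.
\end{definition}

For simply-laced $A$, part 1) of the next lemma is due to Ringel \cite[\S2 and \S6]{Ringel}.

\begin{lemma}\label{l:compatible}
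Let $k$ be a compatible sum.

1) The sequence $k$ is an $F$-invariant solution of \eqref{eq:C}, and for any fundamental domain $D$ of $F$,
\begin{equation}\label{eq:expansion}
k=\sum_{q\in D}[-k(q)]_+\,\eta_q .
\end{equation}

2) If $k(p)\le0$, then $k+\eta_p$ is a compatible sum.
\end{lemma}

\begin{proof}
Write $k=\sum_a\eta_{p_a}$ as in the definition, and fix a point $q$. If $q$ is in the $F$-orbit of some $p_b$, then the numbers $\eta_{p_a}(q)=\eta_{p_a}(p_b)$ are all $\le0$. Otherwise they are all $\ge0$, by 2) of Lemma \ref{l:hammock}. So no two of them have opposite signs.

It follows that $[k]_+=\sum_a[\eta_{p_a}]_+$, so $k$ solves \eqref{eq:C}. It also follows that $[-k(q)]_+$ is the number of $a$ for which $p_a$ is in the $F$-orbit of $q$. With 1) of Lemma \ref{l:hammock}, this proves 1).

If $k(p)\le0$, the same observation gives $\eta_{p_a}(p)\le0$ for all $a$. Then $\eta_p(p_a)\le0$ by 3) of Lemma \ref{l:hammock}. As $\eta_p(p)=-1$, this proves 2).
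\end{proof}

\section{Ringel's conjecture}

\subsection{The descent}
\begin{theorem}\label{t:descent}
Every solution of \eqref{eq:C} is a compatible sum.
\end{theorem}

\begin{proof}
For $x,y\in\ZZ^r$ put
\[
E(x,y)=|x|^2+|y|^2-\bigl\langle[x]_+,\,N[y]_+\bigr\rangle .
\]
By \eqref{eq:norm}, this is a non-negative integer. Suppose that the theorem fails. Among all pairs $(k,t)$, where $k$ is a solution that is not a compatible sum and $t\in\ZZ$, choose one that minimizes $E(k_t,k_{t+1})$.

\smallskip
{\bf Step 1:} \emph{$k_t\ge0$ and $k_{t+1}\ge0$.} Suppose that $k(p)<0$ for some $p=(i,s)$ with $s\in\{t,t+1\}$. Let $k'$ be the solution that agrees with $k$ at times $t$ and $t+1$, except that $k'(p)=k(p)+1\le0$. This change leaves the positive parts at those times unchanged, so it strictly decreases $E$. Hence $k'$ is a compatible sum, and so is $k'+\eta_p$, by Lemma \ref{l:compatible}. Since $H_0=-I$ and $H_{\pm1}=0$, the solutions $k'+\eta_p$ and $k$ agree at times $t$ and $t+1$. They are therefore equal, a contradiction.

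\smallskip
{\bf Step 2:} \emph{$(k,t+1)$ is also a minimizer.} Write $x,y,z$ for $k_t,k_{t+1},k_{t+2}$. By Step 1 we have $x,y\ge0$ and $x+z=Ny\ge0$. Since $[z]_+\ge z$,
\[
E(y,z)\;\le\;|y|^2+|z|^2-\langle Ny,z\rangle
\;=\;|y|^2-\langle x,z\rangle
\;=\;|x|^2+|y|^2-\langle x,Ny\rangle\;=\;E(x,y).
\]

\smallskip
Repeating the two steps shows that $k_s\ge0$ for all $s\ge t$. Then $k_{s-1}+k_{s+1}=Nk_s$ for all $s\ge t$, and \eqref{eq:telescope} gives $k_s+Pk_{s+\hh}=0$. Both terms are non-negative, so $k_s=0$ for all $s\ge t$. Thus $k=0$, which is the empty compatible sum. This is a contradiction.
\end{proof}

\subsection{Decomposition and periodicity of cluster-additive functions}
\begin{proof}[Proof of Theorem A for cluster-additive functions]
Let $g\in\Cadd(A)$. By Lemma \ref{l:dictionary}, $g=k\circ\iota$ for a solution $k$ of \eqref{eq:C} that vanishes off $\Gamma$. By Theorem \ref{t:descent} and Lemma \ref{l:compatible}, $k$ is $F$-invariant, so $g$ is $\fF_A$-invariant. Since $\fF_{A^T}=\fF_A$, the case of $\Cadd(A^T)$ follows too.

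The set $\Gamma$ is $F$-stable, and $\iota(\calD_A)$ is a fundamental domain for $F$ on $\Gamma$. As $k$ vanishes off $\Gamma$, formula \eqref{eq:expansion} becomes
\[
k=\sum_{(i,m)\in\calD_A}[-g(i,m)]_+\,\eta_{\iota(i,m)} .
\]
Composing with $\iota$ and using 4) of Lemma \ref{l:hammock} gives 2) of Theorem A.
\end{proof}

\subsection{Periodicity of tropical friezes}
Let $k$ be any solution of \eqref{eq:C}. By Theorem \ref{t:descent}, we may evaluate \eqref{eq:expansion} at time $t$, with $D=[1,r]\times\{t,\dots,t+\hh+1\}$. Since $H_{-s}=H_s$, we get $k_t=\sum_{s=0}^{\hh+1}U_{s-2}[-k_{t+s}]_+$. The term $s=0$ is $-[-k_t]_+$, and the terms $s=1$ and $s=\hh+1$ vanish. Hence
\begin{equation}\label{eq:key}
[k_t]_+=\sum_{s=1}^{\hh-1}U_{s-1}\,[-k_{t+1+s}]_+ .
\end{equation}

\begin{proof}[Proof of Theorem A for tropical friezes]
By Lemma \ref{l:dictionary}, it suffices to show that every solution $f$ of \eqref{eq:F} is $F$-invariant; the same result for $A^T$ then covers $\Cfr(A^T)$. Put $k_t=Nf_t$, which is the ensemble map of \cite[\S6]{CSL} in our coordinates. Multiplying \eqref{eq:F} by $N$ shows that $k$ solves \eqref{eq:C}. Moreover,
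\[
f_{t-1}+f_{t+1}-Nf_t=[k_t]_+-k_t=[-k_t]_+ .
\]
Applying \eqref{eq:telescope}, \eqref{eq:key} and \eqref{eq:F} in turn, we obtain
\[
f_{t+1}+Pf_{t+1+\hh}=\sum_{s=1}^{\hh-1}U_{s-1}[-k_{t+1+s}]_+=[k_t]_+=f_{t-1}+f_{t+1}.
\]
Thus $f_{t+1+\hh}=Pf_{t-1}$ for all $t$. This completes the proof of Theorem A.
\end{proof}

\begin{example}
In type $G_2$ one has $N^2=3I$, $\hh=6$ and $P=I$. The matrices $H_0,\dots,H_7$ are
\[
-I,\quad 0,\quad I,\quad N,\quad 2I,\quad N,\quad I,\quad 0 .
\]
With $n_t=[-k_t]_+$, identity \eqref{eq:key} reads $[k_t]_+=n_{t+2}+Nn_{t+3}+2n_{t+4}+Nn_{t+5}+n_{t+6}$.
\hfill$\diamond$
\end{example}

\begin{remark}
Theorem A remains true for real-valued functions, with non-negative real coefficients in 2). Indeed, both sides of each identity are continuous and positively homogeneous functions of the initial values, so the integral case implies the rational and real cases.
\hfill$\diamond$
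\end{remark}

\begin{remark}\label{r:compare}
We close by comparing the proof with earlier work.

The idea of reflecting a vector until it leaves the positive cone goes back to Bernstein, Gelfand and Ponomarev \cite{BGP}. To prove \cite[Theorem 3.11]{FZ}, Fomin and Zelevinsky reflect in this way, discard the negative coordinates, and pass to a root system of smaller rank. This rests on their theory of the compatibility degree on almost positive roots, including its duality and its behaviour under restriction to root subsystems. Theorem \ref{t:descent} is a form of the existence part of their theorem, and 3) of Lemma \ref{l:hammock} is a form of their duality. Here the function $E$ replaces the induction on the rank, so no root subsystems occur. The duality reduces to the self-adjointness of a polynomial in $N$.

Part 1) of Theorem A is a tropical form of Zamolodchikov periodicity, for which see \cite{FZ} and, for half-periodicity, \cite{Chin}. We obtain it as a consequence of the descent and do not use the birational statement. The quantity $[-Nf_t]_+$ measures the failure of a frieze to be additive. It is also central in \cite[\S4]{HJ}, where friezes are by definition functions on the cluster category, and \eqref{eq:telescope} is a numerical counterpart of the expansion into Auslander-Reiten relations used there.
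\hfill$\diamond$
\end{remark}

\end{document}
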